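\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1:}}
\newcommand{\pt}{\par\medskip\noindent}

\title{Exact bounds for complex linear groups and permutation groups with prescribed composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.R. Robinson proved that a finite subgroup of $\GL(n,\C)$ with no alternating composition factor of degree greater than $m\geq 4$ has an Abelian normal subgroup of index at most $\max\{60,m!^{1/(m-2)}\}^{n-1}$. Using the Classification of the Finite Simple Groups, we find the best possible bound in every dimension, and for every choice of the permitted non-Abelian composition factors. It is given by an explicit recursion. One consequence is:

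\hd{Theorem} \emph{Let $m\geq 4$ and $b=m!^{1/(m-1)}$. Let $c$ be $(25920b)^{1/4}$ if $m\leq 14$, $(60b)^{1/2}$ if $15\leq m\leq 146$, and $b^{m/(m-1)}$ if $m\geq 147$. Then a finite subgroup of $\GL(n,\C)$ with no alternating composition factor of degree greater than $m$ has an Abelian normal subgroup of index at most $c^{n}/b$. For each $m$, this bound is attained for infinitely many $n$.}

\medskip
For every prime $p$, we also obtain bounds of this form, attained in infinitely many dimensions, for groups of order prime to $p$ and for groups with Abelian Sylow $p$-subgroups. These are the two classes in the questions of P. Etingof which prompted Robinson's work.
\end{abstract}

\section{Introduction, notation, and main results}

All groups are finite. We write $j(G)$ for the least index of an Abelian normal subgroup of $G$, and $F(G)$ for the Fitting subgroup. As in [15], a property $\Q$ of groups is \emph{normally hereditary} if it passes to normal subgroups and to homomorphic images. For $m\geq 2$ we put $b_{m}=m!^{1/(m-1)}$. This is the geometric mean of $2,\ldots,m$, so it increases strictly with $m$.

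\medskip
Throughout, $\cS$ is an arbitrary set of simple groups which contains the groups of orders $2$ and $3$. An \emph{$\cS$-group} is a group whose composition factors all lie in $\cS$. Let $J_{\cS}(n)$ be the largest value of $j(G)$ for an $\cS$-subgroup $G$ of $\GL(n,\C)$. The main theorem of Robinson [15, Theorem 1.2] gives
\[
J_{\cS}(n)\leq \max\{60,m!^{1/(m-2)}\}^{n-1} \tag{1.1}
\]
when $m\geq 4$ and $\cS$ contains no $\Alt_{k}$ with $k>m$. We will determine $J_{\cS}(n)$ exactly.

\medskip
We define two sets of pairs of integers. The set $\Pi(\cS)$ consists of $(2,2)$, $(3,6)$, $(4,24)$ and the pairs on the left of Table 1 for which $X\in\cS$. The set $\Lambda(\cS)$ consists of $(1,1)$, $(2,24)$, $(3,216)$ and the pairs on the right of Table 1 for which $X\in\cS$. A star marks a pair which comes from a group of symplectic type.

\begin{center}
\small
\begin{tabular}{ll|ll}
$X$ & pairs in $\Pi(\cS)$ & $X$ & pairs in $\Lambda(\cS)$\\ \hline
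$\Alt_{k}$, $k\geq5$ & $(k,k!)$ & $\Alt_{k}$, $k\geq 5$ & $(k-1,k!)$\\
$\PSL(2,7)$ & $(7,168)$, $(8,1344)$ & $\Alt_{5}$ & $(2,60)$, $(4,1920)^{*}$\\
$\PSL(2,8)$ & $(9,1512)$ & $\Alt_{6}$ & $(3,360)$, $(4,11520)^{*}$\\
${\rm M}_{11}$ & $(11,7920)$ & $\Alt_{7}$ & $(4,2520)$\\
${\rm M}_{12}$ & $(12,95040)$ & $\PSp(4,3)$ & $(4,25920)$\\
 & & ${\rm J}_{2}$ & $(6,604800)$\\
 & & $\PSU(4,3)$ & $(6,6531840)$\\
 & & $\Sp(6,2)$ & $(7,1451520)$, $(8,92897280)^{*}$\\
 & & $\Omega^{+}(8,2)$ & $(8,348364800)$\\
 & & ${\rm Suz}$ & $(12,448345497600)$
\end{tabular}

\smallskip
Table 1
\end{center}

Given a set $\Lambda$ of pairs which contains $(1,1)$, and has finitely many members with any given first entry, we define $R_{\Lambda}(n)$ recursively as the largest of the numbers
\[
\begin{array}{ll}
a & \mbox{for } (n,a)\in\Lambda,\\
R_{\Lambda}(x)R_{\Lambda}(n-x) & \mbox{for } 0<x<n,\\
t\,R_{\Lambda}(n/k)^{k} & \mbox{for } (k,t)\in\Pi(\cS) \mbox{ with } k\mid n.
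\end{array} \tag{1.2}
\]
We write $R_{0}$ for $R_{\{(1,1)\}}$. Our main result, which depends on the classification of the finite simple groups, is:

\hd{Theorem 1.1} \emph{For every $\cS$ and every positive integer $n$, the following hold.}

\pt i) \emph{$J_{\cS}(n)=R_{\Lambda(\cS)}(n)$.}

\pt ii) \emph{The largest order of an $\cS$-subgroup of $\Sym_{n}$ is $R_{0}(n)$.}

\pt iii) \emph{Suppose that $\PSp(4,3)\in\cS$. Form $\Lambda^{F}$ from $\Lambda(\cS)$ by deleting the starred pairs, replacing $(2,24),(3,216)$ by $(2,6),(3,24)$, and adding $(3,168)$ if $\PSL(2,7)\in\cS$. Then the largest value of $[G:F(G)]$ for an $\cS$-subgroup $G$ of $\GL(n,\C)$ is $R_{\Lambda^{F}}(n)$.}

\medskip
Now suppose that $\cS$ contains only finitely many alternating groups. Let $m$ be the largest $k\geq5$ with $\Alt_{k}\in\cS$, or $4$ if there is none, and put
$$c(\cS)=\max\{(ab_{m})^{1/d}:(d,a)\in\Lambda(\cS)\}.$$
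Call an integer \emph{extremal} if it has the form $dm^{i}$, where $i\geq0$ and some pair $(d,a)$ attains this maximum. Let $\sigma(n)$ be the least number of terms in an expression for $n$ as a sum of extremal integers and $1$'s. Expansion in base $m$ shows that $\sigma(n)=O(\log n)$.

\hd{Theorem 1.2} \emph{With this notation and $c=c(\cS)$, we have $J_{\cS}(n)\leq c^{n}/b_{m}$, with equality if and only if $n$ is extremal. Furthermore, there is $\theta=\theta(\cS)>1$ such that, for all $n$,
$$c^{n-\sigma(n)}\leq J_{\cS}(n)\leq c^{n}\theta^{-\sigma(n)}.$$
In particular, $J_{\cS}(n)^{1/n}$ tends to $c$.}

\medskip
In the setting of (1.1), the answer falls into three ranges. Put
$$(c_{m},d_{m})=\left\{\begin{array}{ll}
\left((25920\,b_{m})^{1/4},\,4\right) & \mbox{if } 4\leq m\leq 14,\\[2pt]
\left((60\,b_{m})^{1/2},\,2\right) & \mbox{if } 15\leq m\leq 146,\\[2pt]
\left(m!^{m/(m-1)^{2}},\,m-1\right) & \mbox{if } m\geq 147.
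\end{array}\right.$$

\hd{Corollary 1.3} \emph{Let $m\geq4$, and let $G\leq\GL(n,\C)$ have no composition factor $\Alt_{k}$ with $k>m$. Then
$$[G:F(G)]\leq j(G)\leq c_{m}^{n}/b_{m}.$$
Whenever $n=d_{m}m^{i}$, there is such a group for which both inequalities are equalities.}

\medskip
The base in (1.1) cannot be lowered while the bound keeps that shape, because of ${\rm SL}(2,5)$ in dimension $2$ (if $m\geq5$) and $\Sym_{m}$ in dimension $m-1$. However, it is never the true rate of growth, since $c_{m}$ is strictly smaller for every $m$. For example, $60$ is replaced by about $16.54$ when $m=4$, and by about $20.60$ when $m=14$.

\medskip
For a normally hereditary property $\Q$, let $\alpha(\Q)$ and $\gamma(\Q)$ be the suprema of $[G:F(G)]^{1/(n-1)}$ and $j(G)^{1/(n-1)}$, taken over $n\geq2$ and $G\leq\GL(n,\C)$ with property $\Q$. Let $\beta(\Q)$ be the corresponding supremum of $|G|^{1/(n-1)}$ for $G\leq\Sym_{n}$. In the situation of the next result, [15, Theorem 1.2 ii)] places all three between $(m!/2)^{1/(m-1)}$ and $m!^{1/(m-2)}$. Our argument also closes this gap.

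\hd{Proposition 1.4} \emph{Suppose that $m>151$ is the largest integer for which $\Alt_{m}$ has the normally hereditary property $\Q$. Let $x=m!$ if $\Sym_{m}$ has property $\Q$, and $x=m!/2$ otherwise. Then $\alpha(\Q)=\gamma(\Q)=x^{1/(m-2)}$ and $\beta(\Q)=x^{1/(m-1)}$.}

\medskip
Finally, we consider the two classes about which Etingof asked (see [5] and [15, Corollary 1.5]). The second is not determined by composition factors, and needs a further argument. For a prime $p$, let $b=\sqrt3$ if $p=2$, $b=20^{1/4}$ if $p=3$, and $b=b_{p-1}$ if $p\geq5$. Let $m=5$ if $p=2$, and $m=p^{2}-1$ otherwise. Define $c'$ and $c''$ by:
\begin{center}
\begin{tabular}{l|ll}
$p$ & $c'$ & $c''$\\ \hline
$2$ & $(75b)^{1/5}$ & $(60b)^{1/3}$\\
$3$ & $(320b)^{1/4}$ & $(11520b)^{1/4}$\\
$5$ & $(216b)^{1/3}$ & $(25920b)^{1/4}$\\
$7,\ 11$ & $c_{p-1}$ & $(60\,(m!\,b)^{1/m})^{1/2}$\\
$\geq13$ & $c_{p-1}$ & $(m!\,b)^{1/(m-1)}$
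\end{tabular}
\end{center}

\hd{Theorem 1.5} \emph{Let $p$ be any prime, and let $G\leq\GL(n,\C)$.}

\pt i) \emph{If $p$ does not divide $|G|$, then $j(G)\leq (c')^{n}/b$.}

\pt ii) \emph{If $G$ has Abelian Sylow $p$-subgroups, then $j(G)\leq (c'')^{n}/b$.}

\pt \emph{For every $p$, each bound is attained for infinitely many $n$.}

\hd{Remark 1.6} For $p\geq5$, Theorem 1.1 gives the exact maximum for $p'$-groups in every dimension. In the other cases of Theorem 1.5, we determine the maximum only along an infinite sequence of dimensions.

\section{Earlier results and description of the proofs}

When $\cS$ is the set of all simple groups, $J_{\cS}(n)$ was determined by Collins [2,3], following unfinished work of B. Weisfeiler. At the other extreme, for solvable groups, the bound $c^{n}/b_{m}$ of Theorem 1.2 is Dornhoff's bound $2^{4n/3-1}3^{10n/9-1/3}$ from [7], which is attained when $n=3\cdot4^{i}$. For general $\cS$, the best earlier bounds we know are those of [15]. Groups of odd order were studied in [14]. For primitive linear groups without large alternating sections, Jezernik [8] has recently bounded $[G:Z(G)]$ by a polynomial in the degree. The groups which attain our bounds in large dimension are imprimitive.

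\medskip
For permutation groups, exponential bounds go back to Babai, Cameron and P\'alfy [1]. Mar\'oti [12, Corollary 1.5] proved that $|T|\leq b_{m}^{k-1}$ if $m\geq4$ and $T\leq\Sym_{k}$ has no alternating composition factor of degree greater than $m$. Theorem 1.1 ii) is an easy consequence of another of his results, which we will use several times.

\hd{Theorem 2.1} (Mar\'oti [12, Corollary 1.4]) \emph{A primitive subgroup of $\Sym_{k}$ which does not contain $\Alt_{k}$ has order at most $2^{k-1}$, with the following exceptions:}
\begin{center}
\small
\begin{tabular}{rl|rl}
$k$ & & $k$ & \\ \hline
$5$ & ${\rm AGL}(1,5)$ & $11$ & ${\rm M}_{11}$\\
$6$ & $\PSL(2,5)$, ${\rm PGL}(2,5)$ & $12$ & ${\rm M}_{11}$, ${\rm M}_{12}$\\
$7$ & $\PSL(3,2)$ & $13$ & $\PSL(3,3)$\\
$8$ & ${\rm A\Gamma L}(1,8)$, $\PSL(2,7)$, ${\rm PGL}(2,7)$, ${\rm AGL}(3,2)$ & $15$ & $\PSL(4,2)$\\
$9$ & ${\rm AGL}(2,3)$, $\PSL(2,8)$, ${\rm P\Gamma L}(2,8)$ & $16$ & $2^{4}{:}\Alt_{7}$, ${\rm AGL}(4,2)$\\
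$10$ & $\Sym_{6}$, ${\rm M}_{10}$, ${\rm PGL}(2,9)$, ${\rm P\Gamma L}(2,9)$ & $23,24$ & ${\rm M}_{23}$, ${\rm M}_{24}$
\end{tabular}
\end{center}

Our plan owes much to [2], [3] and [15]. The comparison of a linear group with a direct product of wreath products of primitive groups is the idea of Collins's replacement theorem in [2]. The analysis of a primitive group by means of its generalized Fitting subgroup and the Landazuri--Seitz bounds is used in both [3] and [15].

\medskip
To obtain exact results, we carry out these reductions for any function satisfying the two inequalities implicit in (1.2). The same inequalities then deal with tensor products, which are dominated by direct sums, and with tensor induction, which is dominated by wreath products. Since the stabilizer of a block need not be an $\cS$-group, we work with normal subgroups of primitive groups. What remains is to compare the symplectic and quasi-simple cases with the solvable groups of the same degree. Table 1 accounts for all the cases which exceed the solvable bound.

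\medskip
Section 3 gives the constructions, Section 4 the reductions, and Section 5 the comparison. Section 6 completes the proofs of 1.1--1.4, and Section 7 treats Theorem 1.5.

\section{Lower bounds imposed by wreath products}

Fix a group $Z_{0}$ of roots of unity whose order is a product of two distinct primes. Call a linear group $H$ \emph{suitable} if it contains $Z_{0}$ as a group of scalars, and has an Abelian normal subgroup $A(H)$ which contains all the others.

\hd{Lemma 3.1} \emph{Let $H,H_{1},H_{2}$ be suitable, and let $T\leq\Sym_{k}$. Then $H_{1}\times H_{2}$ and $H\wr T$ are suitable in their natural representations, and
$$j(H_{1}\times H_{2})=j(H_{1})j(H_{2}),\qquad j(H\wr T)=j(H)^{k}|T|.$$
The same formulae hold for the index of the Fitting subgroup.}

\hd{Proof} For direct products, project onto the factors. Let $W=H\wr T$ and let $s$ be a prime. Choose a prime $q\neq s$ dividing $|Z_{0}|$. Then $O_{s}(W)$ centralizes the normal subgroup $O_{q}(Z_{0})^{k}$, so it lies in the base group. Hence $F(W)=F(H)^{k}$, and every Abelian normal subgroup of $W$ lies in $A(H)^{k}$. \hfill$\Box$

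\hd{Proposition 3.2} \emph{Each of the three values in Theorem 1.1 is attained by an $\cS$-group.}

\hd{Proof} The pairs in $\Pi(\cS)$ are the degrees and orders of permutation groups which are $\cS$-groups: symmetric groups, $\PSL(3,2)$, ${\rm AGL}(3,2)$, ${\rm P\Gamma L}(2,8)$, ${\rm M}_{11}$ and ${\rm M}_{12}$. So $R_{0}(n)$ is attained by direct and wreath products.

\medskip
Take $|Z_{0}|=6$. We realize each $(d,a)\in\Lambda(\cS)$ by a suitable $\cS$-group $H\leq\GL(d,\C)$ with $j(H)=a$. For $(1,1)$ take $Z_{0}$. For the unstarred pairs of Table 1, adjoin $Z_{0}$ to the groups
$$\Sym_{k},\ {\rm SL}(2,5),\ 3.\Alt_{6},\ 2.\Alt_{7},\ \Sp(4,3),\ 2.{\rm J}_{2},$$
$$6.\PSU(4,3).2,\ \Sp(6,2),\ 2.\Omega^{+}(8,2).2,\ 6.{\rm Suz}$$
in their representations of degree $d$ (see [4]). These are almost simple modulo scalars, so $A(H)=F(H)=Z(H)$. The same applies to $\PSL(2,7)$ in degree $3$.

\medskip
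For $q$ prime and $d=q^{r}$, there is a subgroup of $\GL(d,\C)$ with an irreducible normal $q$-subgroup $U$ of symplectic type, such that $|U/Z(U)|=d^{2}$ and the quotient by $U$ is $\Sp(2r,q)$ acting naturally (see [9, \S4.6]). Let $H$ be generated by $Z_{0}$ and the preimage of an irreducible subgroup $S$ of $\Sp(2r,q)$. The image of the non-Abelian group $U$ is the unique minimal normal subgroup of $H/Z(H)$, and is its Fitting subgroup. Thus $H$ is suitable, $j(H)=d^{2}|S|$ and $[H:F(H)]=|S|$. The choices $S=\Sp(2,2)$, $\Sp(2,3)$, $\Sym_{5}$, $\Sp(4,2)$, $\Sp(6,2)$ give all the remaining pairs, for both $\Lambda(\cS)$ and $\Lambda^{F}$. Now apply Lemma 3.1 and induction on $n$. \hfill$\Box$

\section{Reduction to the symplectic and quasi-simple cases}

Let $\Q$ be normally hereditary. We call a function $R$ from the positive integers to $[1,\infty)$ \emph{admissible} for $\Q$ if, for all $x$ and $y$,
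\[
R(x)R(y)\leq R(x+y) \tag{4.1}
\]
and
\[
|T|\,R(x)^{k}\leq R(kx) \tag{4.2}
\]
whenever $T\leq\Sym_{k}$ is primitive and has property $\Q$. By (4.1), such a function is non-decreasing.

\hd{Lemma 4.1} \emph{If $R$ is admissible, then (4.2) holds for every $T\leq\Sym_{k}$ with property $\Q$.}

\hd{Proof} We use induction on $k$. An intransitive $T$ embeds in the product of its images on two complementary invariant sets, and (4.1) applies. Suppose that $T$ is transitive with $u$ blocks of size $v$, where $u,v>1$, and let $K$ be the kernel of the action on blocks. The groups which $K$ induces on the blocks are all isomorphic, to $K_{1}$ say. Both $K_{1}$ and $T/K$ have property $\Q$, so
$$|T|R(x)^{k}\leq|T/K|\,(|K_{1}|R(x)^{v})^{u}\leq|T/K|\,R(vx)^{u}\leq R(kx). \eqno\Box$$

\hd{Lemma 4.2} \emph{Every function $R_{\Lambda}$ is admissible for the property of being an $\cS$-group.}

\hd{Proof} Condition (4.1) is part of (1.2). Induction on $k$, using the recursion for $R_{0}(k)$, gives $R_{0}(k)R_{\Lambda}(x)^{k}\leq R_{\Lambda}(kx)$. So it suffices to show that $|T|\leq R_{0}(k)$ for a primitive $\cS$-group $T$ of degree $k$. This is clear if $T\geq\Alt_{k}$.

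The pairs $(2,2),(3,6),(4,24)$ alone give $R_{0}(k)\geq2^{k-1}$, and also
$$R_{0}(k)\geq 24,\ 1152,\ 1296,\ 2304,\ 82944,\ 24^{5},\ 144\cdot24^{5}$$
for $k\geq5,8,9,10,12,16,23$ respectively. By Theorem 2.1, this leaves the two groups of degree $6$, and the five exceptional groups which provide pairs in $\Pi(\cS)$. In degree $6$ we have $\Alt_{5}\in\cS$, so $R_{0}(6)\geq120$. \hfill$\Box$

\medskip
Now let $H\leq\GL(d,\C)$ be primitive (so, in particular, irreducible), let $Z=Z(H)$, and let $N\lhd H$. Abelian normal subgroups of $H$ are scalar, and all normal subgroups of $H$ act homogeneously. We attach to $(H,N)$ certain pairs $(e,a)$ with $e\geq2$, which we call its \emph{factors}. Each comes with a permutation group $T$ of some degree $t$.

\medskip
Suppose first that $U=O_{q}(H)Z\neq Z$. It is standard that $U/Z$ is elementary Abelian of order $q^{2r}$ for some $r$, that commutation gives a non-degenerate alternating form on it, and that the irreducible constituents of $U$ have degree $e=q^{r}$. No non-zero $H$-invariant subspace is totally isotropic. Irreducible submodules are therefore non-degenerate, and $U/Z$ is completely reducible. So the image $S$ of $N$ in $\Sp(2r,q)$ has $O_{q}(S)=1$. The automorphisms of $U$ which are trivial on $Z$ and on $U/Z$ form the group ${\rm Hom}(U/Z,Z)$ of order $e^{2}$. Hence $[N:C_{N}(U)]\leq a$, where $a=e^{2}|S|$. We call $(e,a)$ a \emph{symplectic factor}, and put $t=1$.

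\medskip
Suppose next that $L=L_{1},\ldots,L_{t}$ is an $H$-conjugacy class of components, with product $U$. Then $N$ either centralizes $U$ or contains it. In the second case, let $T=N/K$ be the group by which $N$ permutes the $L_{i}$, and let $B=K/C_{K}(L)$. The character of $L$ on $\C^{d}$ is a multiple of a faithful irreducible character $\chi$, and $B\leq\Aut(L)$ fixes $\chi$. Since $K\lhd H$, we have $[N:C_{N}(U)]\leq|B|^{t}|T|$. We call $(e,a)=(\chi(1),|B|)$ a \emph{quasi-simple factor}. If $N$ has property $\Q$, then so have $L$, $B$ and $T$.

\medskip
The generalized Fitting subgroup of $H$ is the central product of $Z$ and all these subgroups $U$, and its centralizer is $Z$. Its irreducible constituents are tensor products, so $\prod e^{t}$ divides $d$. Taking the product and the sum over all factors, we obtain
\[
[N:N\cap Z]\leq\prod a^{t}|T|,\qquad \sum e^{t}\leq d. \tag{4.3}
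\]

\hd{Proposition 4.3} \emph{Let $R$ be admissible for $\Q$.}

\pt i) \emph{If $N$ has property $\Q$, and every factor $(e,a)$ of $(H,N)$ has $a\leq R(e)$, then $[N:N\cap Z]\leq R(d)$.}

\pt ii) \emph{Let $G\leq\GL(n,\C)$ have property $\Q$. Suppose that $a\leq R(e)$ for all factors of all pairs $(H,N)$ such that $H$ is a section of $G$ and $N$ has property $\Q$. Then $j(G)\leq R(n)$.}

\pt iii) \emph{If, for symplectic factors, we assume in ii) only that $|S|\leq R(e)$, then $[G:F(G)]\leq R(n)$.}

\hd{Proof} i) By Lemma 4.1, $a^{t}|T|\leq R(et)\leq R(e^{t})$. Now use (4.3) and (4.1).

\medskip
ii) Choose a decomposition $\C^{n}=\bigoplus V_{i}$ into non-zero subspaces permuted by $G$, with as many summands as possible. The stabilizer of $V_{i}$ induces a primitive group $H_{i}$ on it, since otherwise the decomposition could be refined. Let $K$ be the kernel of the action on the summands. Its image $K_{i}$ in $H_{i}$ is normal and has property $\Q$. The elements of $K$ which are scalar on every $V_{i}$ form an Abelian normal subgroup $A$ of $G$, and i) gives $[K:A]\leq\prod R(\dim V_{i})$.

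Consider an orbit of $k$ summands of dimension $d$, on which $G$ induces the group $T$. It contributes at most $|T|R(d)^{k}\leq R(kd)$ to $[G:A]$. Multiplying over the orbits gives $[G:A]\leq R(n)$.

\medskip
iii) The elements of $N$ which centralize $F(H)/Z$ and all the components form a normal subgroup. Modulo $N\cap Z$ it embeds in the Abelian group ${\rm Hom}(F(H)/Z,Z)$, so it is nilpotent. Hence (4.3) holds for $[N:F(N)]$, with $|S|$ in place of $a$ for each symplectic factor. Now repeat the proof of ii), replacing $A$ by the nilpotent normal subgroup consisting of the elements of $K$ whose image in each $K_{i}$ lies in $F(K_{i})$. \hfill$\Box$

\section{Bounding the symplectic and quasi-simple factors}

Let $w$ be the function $R_{\Lambda(\cS)}$ obtained when $\cS$ consists only of the groups of orders $2$ and $3$. Its values at $e=2,\ldots,9$ are
$$24,\ 216,\ 1152,\ 5184,\ 93312,\ 248832,\ 7962624,\ 60466176.$$
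For $e\geq2$ we have
\[
7^{e}/4\leq w(e)\leq 8.55^{e}/b_{4}. \tag{5.1}
\]
The lower bound follows from the listed values and $w(8)>7^{8}$. The upper bound follows from (1.2) by induction, starting at $e=1$, because $k!\leq b_{4}^{k-1}$ for $k\leq4$.

\medskip
For $e=q^{r}$, put $y(e)=e^{2}|\Sp(2r,q)|$. Its values at $e=2,3,4,5,7,8,9$ are
$$24,\ 216,\ 11520,\ 3000,\ 16464,\ 92897280,\ 4199040.$$
From $y(e)<e^{2r+3}$ we obtain
\[
y(16)<2^{44},\quad y(32)<2^{65},\quad y(e)<3^{e}\ \mbox{ for all other } e\geq11. \tag{5.2}
\]

\hd{Lemma 5.1} \emph{If $(e,a)$ is a symplectic factor with $a>w(e)$, then $(e,a)$ is a starred pair in Table 1, and the corresponding $X$ is a composition factor of $N$.}

\hd{Proof} The values and estimates above give $y(e)\leq w(e)$ unless $e=4$ or $8$ (note that $w(16)\geq w(8)^{2}>2^{44}$). If $e=4$, then $|S|>72$. As $\Sp(4,2)\cong\Sym_{6}$, the group $S$ is then isomorphic to $\Sym_{5}$, $\Alt_{6}$ or $\Sym_{6}$. If $e=8$, then $S=\Sp(6,2)$, since proper subgroups of that group have index at least $28$. \hfill$\Box$

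\hd{Lemma 5.2} \emph{Let $(e,a)$ be a quasi-simple factor with $a>w(e)$, and let $X=L/Z(L)$. Then either $X=\Alt_{e+1}$ with $e\geq12$, so that $a\leq(e+1)!$, or $X$ occurs on the right of Table 1, below the first row, with an unstarred pair $(d,a')$ such that $d\leq e$ and $a\leq a'$.}

\hd{Proof} Since $a\leq|\Aut(X)|$, (5.1) gives
\[
4|\Aut(X)|>7^{e}. \tag{5.3}
\]
Suppose first that $X$ is of Lie type over the field of $q$ elements. The second column of Table 2 comes from the order formulae. The third comes from the bounds of Landazuri and Seitz [11], as tabulated in [9, Table 5.3.A], which we have weakened in some rows. For ${\rm Sz}(8)$ it comes from [4]. The groups in the last column are excluded from their rows.

\begin{center}
\footnotesize
\begin{tabular}{l|l|l|l}
$X$ & $|\Aut(X)|\leq$ & $e\geq$ & set aside\\ \hline
$\PSL(2,q)$ & $q^{4}$ & $(q-1)/2$ & $q\leq11$\\
$\PSL(r,q)$, $r\geq3$ & $q^{r^{2}}$ & $q^{r-1}-1$ & $\PSL(3,2)$, $\PSL(3,4)$\\
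$\PSU(r,q)$, $r\geq3$ & $q^{r^{2}}$ & $(q^{r}-q)/(q+1)$ & $\PSU(4,2)$, $\PSU(4,3)$\\
$\PSp(2r,q)$, $r\geq2$, $q$ odd & $q^{2r^{2}+r+1}$ & $(q^{r}-1)/2$ & $\PSp(4,3)$, $\PSp(6,3)$\\
$\Sp(2r,q)'$, $r\geq2$, $q$ even & $q^{2r^{2}+r+1}$ & $\frac12q^{r-1}(q^{r-1}-1)(q-1)$ & $\Sp(4,2)'$, $\Sp(6,2)$\\
${\rm P}\Omega^{\epsilon}(r,q)$, $r\geq7$ & $q^{r(r-1)/2+3}$ & $q^{r-3}/2$ & $\Omega(7,3)$, $\Omega^{+}(8,2)$\\
${\rm Sz}(q)$ & $q^{6}$ & $2(q-1)$ & \\
$G_{2}(q)$, $q>2$; ${}^{2}G_{2}(q)$, $q>3$ & $q^{15}$ & $q(q-1)$ & $G_{2}(3)$\\
${}^{3}D_{4}(q)$, ${}^{2}F_{4}(q)'$ & $q^{30}$ & $q^{4}$ & \\
$F_{4}(q)$ & $q^{53}$ & $q^{5}$ & \\
$E_{6}(q)$, ${}^{2}E_{6}(q)$, $E_{7}(q)$, $E_{8}(q)$ & $q^{249}$ & $q^{9}$ &
\end{tabular}

\smallskip
{\small Table 2 (in the orthogonal row, $q$ is odd when $r$ is odd)}
\end{center}

In each row, (5.3) fails for the smallest parameters allowed, and continues to fail as they increase. The closest cases are $\PSL(2,13)$, $\PSU(3,3)$ and $\PSU(5,2)$, where we have $4\cdot13^{4}<7^{6}$, $4\cdot3^{9}<7^{6}$ and $2^{27}<7^{10}$.

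\medskip
Let $X=\Alt_{k}$ with $k\geq8$. Then $e\geq k-1$, and $4\cdot k!<7^{k-1}$ for $8\leq k\leq12$. Suppose that $k\geq13$ and $e\neq k-1$. An irreducible character of $\Sym_{k}$ has degree $1$, $k-1$, or at least $k(k-3)/2$, by [13]. A faithful irreducible character of $2.\Alt_{k}$ has degree at least $2^{\lfloor k/2\rfloor-1}$ (see [10]). So $e\geq\min\{k(k-3)/4,\,2^{\lfloor k/2\rfloor-1}\}$, contrary to (5.3).

\medskip
There remain $\Alt_{7}$, the sporadic groups, and the groups set aside in Table 2. Their character tables are in [4]. We list all solutions of (5.3) among them, with the largest order of the stabilizer in $\Aut(L)$ of a faithful irreducible character of degree $e$.
\begin{center}
\small
\begin{tabular}{lll|lll}
$X$ & $e$ & $a\leq$ & $X$ & $e$ & $a\leq$\\ \hline
$\Alt_{5}$ & $2,3$ & $60$ & $\PSL(3,4)$ & $6$ & $40320$\\
$\PSL(2,7)$ & $3$ & $168$ & ${\rm J}_{2}$ & $6$ & $604800$\\
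$\Alt_{6}$ & $3$ & $360$ & $\PSU(4,3)$ & $6$ & $6531840$\\
$\Alt_{6}$ & $4$ & $720$ & $\Sp(6,2)$ & $7,8$ & $1451520$\\
$\Alt_{7}$ & $4$ & $2520$ & $\Omega^{+}(8,2)$ & $8$ & $348364800$\\
$\PSp(4,3)$ & $4,5$ & $25920$ & ${\rm Suz}$ & $12$ & $448345497600$\\
$\PSp(4,3)$ & $6$ & $51840$ & & &
\end{tabular}

\smallskip
Table 3
\end{center}
Comparison with the values of $w$ completes the proof. \hfill$\Box$

\medskip
Together, the two lemmas give:

\hd{Corollary 5.3} \emph{Let $(e,a)$ be a factor of $(H,N)$, where $N$ is an $\cS$-group. Then either $a\leq w(e)$, or there is $(d,a')\in\Lambda(\cS)$ with $2\leq d\leq e$ and $a\leq a'$. In particular, $a\leq R_{\Lambda(\cS)}(e)$. Also, $a\leq60^{e-1}$ unless the factor is quasi-simple with $X=\Alt_{e+1}$ and $e\geq12$.}

\section{Conclusion of the proofs of Theorems 1.1 and 1.2}

\hd{Proof of Theorem 1.1} The lower bounds are in Proposition 3.2. For ii), apply Lemmas 4.1 and 4.2 to $R_{0}$, with $x=1$. For i), combine Lemma 4.2, Corollary 5.3 and Proposition 4.3 ii).

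\medskip
For iii), let $R=R_{\Lambda^{F}}$. Then $R(4i+s)$ is at least $25920^{i}$ times $1,1,6,24$ for $s=0,1,2,3$ respectively. Hence $w(e)\leq R(e)$ for $e\geq4$, by the listed values when $e\leq7$ and by (5.1) when $e\geq8$. For a symplectic factor we have $|S|\leq6$ if $e=2$, $|S|\leq24$ if $e=3$, and $|S|\leq y(e)/e^{2}\leq w(e)$ otherwise. A quasi-simple factor with $e\leq3$ satisfies (5.3), so it appears in Table 3 and has $a\leq R(e)$. For $e\geq4$, the same inequality follows from Lemma 5.2. Now apply Proposition 4.3 iii). \hfill$\Box$

\hd{Proof of Theorem 1.2} Write $b=b_{m}$. Each $(k,t)\in\Pi(\cS)$ has $t\leq b^{k-1}$, with equality only for $(m,m!)$. Indeed, the five exceptional pairs have $t<24^{(k-1)/3}$. Put $\delta(n)=c^{n}/(bJ_{\cS}(n))$. By Theorem 1.1, $\delta(n)$ is the least of the numbers
$$\frac{c^{n}}{ab},\qquad b\,\delta(x)\delta(n-x),\qquad \frac{b^{k-1}}{t}\,\delta(n/k)^{k},$$
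with the same ranges as in (1.2). By induction, $\delta(n)\geq1$ for all $n$, and $\delta(n)=1$ for extremal $n$. Since $c\geq b$, the inequality $J_{\cS}(n)\geq c^{n-\sigma(n)}$ now follows from (4.1).

\medskip
The sets $\Pi(\cS)$ and $\Lambda(\cS)$ are finite. So we may choose $\theta>1$ such that $\theta^{2}\leq b$, such that $\theta^{k}\leq b^{k-1}/t$ for all $(k,t)\in\Pi(\cS)$ with $k\neq m$, and such that $\theta^{\sigma(d)}\leq c^{d}/(ab)$ for all $(d,a)\in\Lambda(\cS)$ with $d$ not extremal. It remains to show that $\delta(n)\geq\theta^{\sigma(n)}$ when $n$ is not extremal, and we use induction on $n$.

A number of the first kind is large enough by the choice of $\theta$. For every $x<n$, extremal or not, we have $\delta(x)\geq\theta^{\sigma(x)-1}$. Since $\sigma$ is subadditive, this deals with the second kind. For the third, if $n/k$ is not extremal then $\delta(n/k)^{k}\geq\theta^{k\sigma(n/k)}\geq\theta^{\sigma(n)}$. If $n/k$ is extremal, then $k\neq m$ and $\sigma(n)\leq k$, so that $b^{k-1}/t\geq\theta^{\sigma(n)}$. \hfill$\Box$

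\hd{Lemma 6.1} \emph{Let $m\geq4$, $b\geq2.45$ and
$$c\geq\max\{(60b)^{1/2},\ (25920b)^{1/4},\ (m!\,b)^{1/(m-1)}\}.$$
If $\cS$ contains no $\Alt_{k}$ with $k>m$, then $ab\leq c^{d}$ for all $(d,a)\in\Lambda(\cS)$ with $d\geq2$.}

\hd{Proof} We have $c^{2}\geq(25920\cdot2.45)^{1/2}=252$. The pairs with $d\leq3$ have $a\leq60c^{d-2}$. Apart from the pairs $(k-1,k!)$, those with $d\geq4$ have $a\leq25920c^{d-4}$; note that $6531840=25920\cdot252$. Finally, $\log(k!\,b/c^{k-1})$ is convex in $k$, and is non-positive at $k=5$ and at $k=m$. \hfill$\Box$

\hd{Proof of Corollary 1.3} Let $\cS$ consist of all simple groups except the $\Alt_{k}$ with $k>m$, and let $b=b_{m}$. By Lemma 6.1, $c(\cS)$ is the largest of $(60b)^{1/2}$, $(25920b)^{1/4}$ and $b^{m/(m-1)}$. (When $m=4$, the last of these does not come from a pair, but it is the smallest.) The first exceeds the second exactly when $b>7.2$, and $b_{14}<6.95$, $b_{15}>7.33$. The third exceeds the first exactly when
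$$h(m)=\log m!-\frac{(m-1)^{2}}{m+1}\log60$$
is positive. For $m\geq5$ we have
$$h(m+1)-2h(m)+h(m-1)=\log\left(1+\frac1m\right)-\frac{8\log60}{m(m+1)(m+2)}>0.$$
Also $h(4)<0$, $h(146)=-0.58\ldots$ and $h(147)=0.31\ldots\,$. By convexity, $h(m)>0$ exactly when $m\geq147$. So $c(\cS)=c_{m}$.

For equality, adjoin $Z_{0}$ to $\Sp(4,3)$, ${\rm SL}(2,5)$ or $\Sym_{m}$ respectively, and take the wreath product with $\Sym_{m}$ repeatedly, as in Lemma 3.1. \hfill$\Box$

\hd{Proof of Proposition 1.4} Put $\mu=x^{1/(m-1)}$ and $\nu=x^{1/(m-2)}$. The alternating or symmetric group of order $x$ shows that $\beta(\Q)\geq\mu$ and $\gamma(\Q)\geq\alpha(\Q)\geq\nu$.

We have $151!^{1/149}<60<(152!/2)^{1/150}$. The inequality $(m-1)!\leq(m/2)^{m-3}$ therefore holds for $m=152$, and it follows for larger $m$ because $(1+1/m)^{m-2}\geq2$. It gives $(m-1)!\leq\mu^{m-2}$ and $(m-1)!\leq\nu^{m-3}$. Since $b_{k}$ increases, and $k!^{1/(k-2)}$ increases for $k\geq5$ (see [15, Remark 3.3]), we have $k!\leq\mu^{k-1}$ for $k<m$ and $k!\leq\nu^{k-2}$ for $5\leq k<m$. We also have $\nu>60$.

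By Theorem 2.1, a primitive group of degree $k$ with property $\Q$ now has order at most $\mu^{k-1}$. So the functions $\mu^{n-1}$ and $\nu^{n-1}$ are admissible, and Lemma 4.1 gives $\beta(\Q)\leq\mu$. If $N$ has property $\Q$, then by Corollary 5.3 a factor has $a\leq60^{e-1}$, unless $B$ is an alternating or symmetric group of degree $e+1$ with property $\Q$. In both cases $a\leq\nu^{e-1}$. Proposition 4.3 gives $\gamma(\Q)\leq\nu$. \hfill$\Box$

\section{Groups of order prime to $p$ and groups with Abelian Sylow $p$-subgroups}

In this section $p,b,m,c',c''$ are as in Theorem 1.5, and we abbreviate $c''$ to $c$. For reference, the values for small $p$ are approximately:
\begin{center}
\begin{tabular}{l|rrrrr}
$p$ & $2$ & $3$ & $5$ & $7$ & $11$\\ \hline
$b$ & $1.732$ & $2.115$ & $2.884$ & $3.728$ & $5.356$\\
$b_{m}$ & $3.310$ & $4.549$ & $10.826$ & $19.947$ & $46.860$\\
$c'$ & $2.647$ & $5.100$ & $8.541$ & $17.631$ & $19.303$\\
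$c$ & $4.702$ & $12.493$ & $16.536$ & $33.996$ & $52.547$
\end{tabular}
\end{center}
For $p\geq13$ we have $c>b_{m}>\max\{60,p,b\}$, since $b_{168}>64$ and $b_{m}>m/3$.

\medskip
A $p'$-subgroup of $\Sym_{k}$ has order at most $b^{k-1}$. For $p=2$ this is a theorem of Dixon [6], for $p=3$ it follows from Theorem 2.1 and Lemma 4.1, and for $p\geq5$ it is a case of Mar\'oti's bound quoted in Section 2. Equality holds for the iterated wreath powers of $\Alt_{3}$, ${\rm AGL}(1,5)$ and $\Sym_{p-1}$ respectively. In particular, the function $(c')^{n}/b$ is admissible for the property of being a $p'$-group.

Let $\tau(k)$ be the largest order of a subgroup of $\Sym_{k}$ with Abelian Sylow $p$-subgroups. As $\Alt_{m+1}$ has non-Abelian Sylow $p$-subgroups, Mar\'oti's bound also gives $\tau(k)\leq b_{m}^{k-1}$.

\hd{Lemma 7.1} \emph{Let $H\leq\GL(d,\C)$ be primitive, with Abelian (possibly trivial) Sylow $p$-subgroups.}

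\pt i) \emph{If $N$ is a normal $p'$-subgroup of $H$, then every factor of $(H,N)$ satisfies $ab\leq(c')^{e}$.}

\pt ii) \emph{We have $[H:Z(H)]\leq c^{d}/b$.}

\hd{Proof} Since $O_{p}(H)$ is central, no symplectic factor has $q=p$.

\medskip
i) For $p\geq5$, let $\cS$ be the set of simple $p'$-groups. If $p=5$, then $\Lambda(\cS)=\{(1,1),(2,24),(3,216)\}$. If $p\geq7$, then $\cS$ contains $\Alt_{5}$, $\PSp(4,3)$ and $\Alt_{p-1}$. In both cases $c(\cS)=c'$, so the claim follows from Corollary 5.3 and Theorems 1.1 and 1.2.

Let $p=3$. The non-Abelian simple $3'$-groups are the Suzuki groups, for which Table 2 suffices. For symplectic factors with $e=2,4,5,8,16$ we have
$$|S|\leq 2,\ 20,\ 40,\ 840,\ 2^{36}/3^{5}$$
respectively. For $e=2,5,16$ this comes from the $3'$-part of $|\Sp(2r,q)|$. For $e=4,8$, the group $S$ is too small to involve a simple Suzuki group, so it is solvable. As $O_{2}(S)=1$, its self-centralizing subgroup $F(S)$ is cyclic of order dividing $5$ or $35$ respectively, and the stated bounds follow. They give $ab\leq(c')^{e}$. For the other values of $e$ it is enough to use $a\leq y(e)$ and (5.2).

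Let $p=2$. Then $N$ is solvable, so all factors are symplectic. For $e=3,5,7,9$, the order of $F(S)$ divides $1,3,3,5$ respectively, and $S=F(S)$ because $|S|$ is odd. For $e=11,13,27$, the order of $S$ divides $165$, $273$, $3^{9}\cdot455$ respectively. Every other odd prime power $e$ has $e\geq17$ and $a<e^{2r+3}<(5/2)^{e}$. In all cases $ab\leq(c')^{e}$.

\medskip
ii) We first show that $ab\leq c^{e}$ for each factor of $(H,H)$. Let $p$ be odd. Then $c^{2}\geq60b$ and $c>8.55$, so (5.1) gives $w(e)b\leq c^{e}$. Let $\cS$ be the set of simple groups with Abelian Sylow $p$-subgroups. By Corollary 5.3, we need only check the pairs in $\Lambda(\cS)$ other than $(1,1)$. For $p\geq5$ Lemma 6.1 applies; note that $(m!\,b)^{1/(m-1)}$ is less than $12,21,48$ for $p=5,7,11$ respectively. For $p=3$, the only members of $\cS$ on the right of Table 1 are $\Alt_{5},\ldots,\Alt_{8}$. The check is then immediate, with equality for $(4,11520)$.

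Let $p=2$. In a symplectic factor, $S$ contains no quaternion group. So $|S|\leq6,24,1920$ for $e=3,5,9$ respectively, the last because proper subgroups of $\Sp(4,3)$ have index at least $27$. These bounds suffice, as does $a\leq y(e)$ for the other odd $e$. In a quasi-simple factor, $X$ is ${\rm J}_{1}$, or ${}^{2}G_{2}(q)$, or $\PSL(2,q)$ with $q$ even or $q\equiv\pm3\pmod 8$ (see [16]). If $X=\Alt_{5}$, then $L\neq{\rm SL}(2,5)$, so either $(e,a)=(3,60)$, or $e\geq4$ and $a\leq120$. For $\PSL(2,q)$ with $q=8,11,13,16$, and for ${\rm J}_{1}$, we have respectively
$$e\geq7,\ 5,\ 6,\ 15,\ 56\quad\mbox{and}\quad a\leq1512,\ 1320,\ 2184,\ 16320,\ 175560.$$
These suffice, since $c^{3}=60b$ and $c^{2}>22$. Table 2 deals with the remaining groups.

\medskip
Now $a^{t}\,t!\leq c^{et}\,t!/b^{t}\leq c^{e^{t}}/b$. Indeed, as $c>4$, we have $t!\leq c^{e^{t}-et}$ unless $e=t=2$. In that case $p$ is odd and $b>2$. So ii) follows from (4.3) when $d>1$, and from $c\geq b$ when $d=1$. \hfill$\Box$

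\medskip
The next lemma shows that blocks which are permuted by $p$-elements can contribute independently only through normal $p'$-subgroups.

\hd{Lemma 7.2} \emph{Let $G$ have Abelian Sylow $p$-subgroups, and act transitively on a set $I$ with kernel $K$. Let $A_{i}$, for $i\in I$, be normal subgroups of $K$ with $A_{i}^{g}=A_{ig}$ for all $g\in G$, and let $A$ be their intersection. Put $f=[K:A_{i}]$ and $o=|O_{p'}(K/A_{i})|$. If $O^{p'}(G)$ has $u$ orbits on $I$, each of length $v$, then
$$[G:A]\leq b^{u-1}\left(f\,o^{v-1}\tau(v)\right)^{u}.$$}

\hd{Proof} Let $N_{i}/A_{i}=O_{p'}(K/A_{i})$. Let $g$ be a $p$-element of $G$, and let $P$ be a Sylow $p$-subgroup containing it. As $N_{i}$ is subnormal in $G$, the group $P\cap N_{i}$ is a Sylow $p$-subgroup of $N_{i}$. It is centralized by $g$, so it is also a Sylow $p$-subgroup of $N_{i}^{g}$. Thus $N_{i}^{g}N_{i}/N_{i}$ is a normal $p'$-subgroup of $K/N_{i}$, and must be trivial. Hence $N_{ig}=N_{i}$.

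Since $O^{p'}(G)$ is generated by $p$-elements, there are at most $u$ different subgroups $N_{i}$. Their intersection has index at most $(f/o)^{u}$ in $K$, and contains $A$ with index at most $o^{uv}$. Finally, $G$ induces a $p'$-group on the set of $u$ orbits, so $[G:K]\leq b^{u-1}\tau(v)^{u}$. \hfill$\Box$

\hd{Lemma 7.3} \emph{Let $p=7$ or $11$, and let $\rho=(m!\,b)^{1/m}$. Then $\tau(k)\leq\rho^{k}/b$ for all $k$.}

\hd{Proof} Here $\rho$ is about $19.26$ or $46.02$, so $b\leq\rho$ and $bb_{m}\leq\rho^{2}$. It suffices to consider a transitive group $G$ of degree $k>1$. Let $I$ be a system of blocks of least size $s>1$, allowing $s=k$, and let $A_{i}$ be the kernel of the action of $K$ on the block $i$. Then $A=1$, and $K/A_{i}$ lies in a primitive group of degree $s$ with Abelian Sylow $p$-subgroups.

If $s\leq m$, then $fb\leq s!\,b\leq\rho^{s}$, by convexity of $\log s!$ between $1$ and $m$. If $s>m$, then $fb\leq2^{s-1}b\leq\rho^{s}$ by Theorem 2.1. Also $ob_{m}\leq b^{s-1}b_{m}\leq\rho^{s}$. Lemma 7.2 now gives
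$$|G|\leq b^{-1}\left(fb\,(ob_{m})^{v-1}\right)^{u}\leq\rho^{suv}/b=\rho^{k}/b. \eqno\Box$$

\hd{Proof of Theorem 1.5} The bound in i) follows from Lemma 7.1 i) and Proposition 4.3 ii).

\medskip
For ii), we may suppose that $G$ is irreducible, since $j(G)$ is at most the product of the values of $j$ for the irreducible constituents. Take the decomposition used in the proof of Proposition 4.3 ii). Its summands $V_{i}$ are permuted transitively. Let $d$ be their dimension, let $H$ be the primitive group induced on one of them, and let $Z=Z(H)$. We apply Lemma 7.2, with $A_{i}$ consisting of the elements of $K$ which are scalar on $V_{i}$. Then $A$ is Abelian and $n=duv$.

The group $K/A_{i}$ is isomorphic to a normal subgroup of $H/Z$, and $O_{p'}(H/Z)=O_{p'}(H)Z/Z$. So Lemma 7.1 and Proposition 4.3 i) give $fb\leq c^{d}$ and $ob\leq(c')^{d}$. Since
$$j(G)\leq b^{-1}\left(fb\,(ob_{m})^{v-1}\right)^{u},$$
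we are done whenever
\[
ob_{m}\leq c^{d}. \tag{7.1}
\]

Let $p\geq13$. By Corollary 5.3, each factor of $(H,O_{p'}(H))$ satisfies $a\leq\max\{60,p\}^{e-1}\leq b_{m}^{e-1}$. Here we use $k!\leq k^{k-2}$ for $k\geq5$. The function $b_{m}^{n-1}$ is admissible for $p'$-groups, so $o\leq b_{m}^{d-1}$, and (7.1) holds.

Let $p\leq11$. The numerical values show that $b_{m}\leq c$ and $b_{m}/b\leq(c/c')^{3}$. This gives (7.1) for $d=1$ and for $d\geq3$. So let $d=2$, in which case $H/Z$ is $\Alt_{4}$, $\Sym_{4}$ or $\Alt_{5}$. For $p\leq3$ we have $b_{m}/b\leq(c/c')^{2}$, and for $p=5$ we have $ob_{m}\leq24b_{m}<c^{2}$, so (7.1) holds again. For $p=7,11$, we use Lemmas 7.2 and 7.3 with $f,o\leq60$, and obtain
$$j(G)\leq b^{u-1}\left(60^{v}\rho^{v}/b\right)^{u}=(60\rho)^{uv}/b=c^{n}/b.$$

It remains to give examples. Take $Z_{0}$ of order prime to $p$ in Section 3. Let $T$ be one of the iterated wreath powers mentioned at the start of this section, so that $T$ is a $p'$-group of some degree $k$ and order $b^{k-1}$. If $H$ is suitable of degree $d$, then $H\wr T$ has degree $dk$, and $j(H\wr T)=(j(H)b)^{k}/b$ by Lemma 3.1. Moreover, $H\wr T$ has order prime to $p$, or has Abelian Sylow $p$-subgroups, whenever $H$ does. The following choices of $H$, with $Z_{0}$ adjoined, therefore give equality.

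For i) with $p=2,3,5$, take the groups of symplectic type from Proposition 3.2 of degrees $5,4,3$, with $S$ cyclic of order $3$, $S={\rm AGL}(1,5)$ and $S=\Sp(2,3)$ respectively. For $p\geq7$, take $\Sp(4,3)$, ${\rm SL}(2,5)$ or $\Sym_{p-1}$, according to the range of Corollary 1.3 which contains $p-1$.

For ii), take $\Alt_{5}$ in degree $3$ if $p=2$, the group of symplectic type with $S=\Sp(4,2)$ if $p=3$, and $\Sp(4,3)$ in degree $4$ if $p=5$. If $p=7$ or $11$, take $(Z_{0}\,{\rm SL}(2,5))\wr\Sym_{m}$ in degree $2m$. If $p\geq13$, take $\Sym_{m}$ in degree $m-1$. \hfill$\Box$

\section{References}

\pt [1] Babai, L., Cameron, P.J. and P\'alfy, P.P., \emph{On the orders of primitive groups with restricted nonabelian composition factors}, Journal of Algebra, 79, (1982), 161--168.

\pt [2] Collins, M.J., \emph{On Jordan's theorem for complex linear groups}, Journal of Group Theory, 10, (2007), 411--423.

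\pt [3] Collins, M.J., \emph{Bounds for finite primitive complex linear groups}, Journal of Algebra, 319, (2008), 759--776.

\pt [4] Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A. and Wilson, R.A., \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, (1985).

\pt [5] Coulembier, K., Etingof, P. and Ostrik, V., \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.

\pt [6] Dixon, J.D., \emph{The maximum order of the group of a tournament}, Canadian Mathematical Bulletin, 10, (1967), 503--505.

\pt [7] Dornhoff, L., \emph{Jordan's theorem for solvable groups}, Proceedings of the American Mathematical Society, 24, (1970), 533--537.

\pt [8] Jezernik, U., \emph{Representation and abelianization growth, particularly along expanding sequences}, arXiv:2610.37399.

\pt [9] Kleidman, P. and Liebeck, M.W., \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, (1990).

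\pt [10] Kleshchev, A.S. and Tiep, P.H., \emph{Small-dimensional projective representations of symmetric and alternating groups}, Algebra and Number Theory, 6, (2012), 1773--1816.

\pt [11] Landazuri, V. and Seitz, G.M., \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, Journal of Algebra, 32, (1974), 418--443.

\pt [12] Mar\'oti, A., \emph{On the orders of primitive groups}, Journal of Algebra, 258, (2002), 631--640.

\pt [13] Rasala, R., \emph{On the minimal degrees of characters of $S_{n}$}, Journal of Algebra, 45, (1977), 132--181.

\pt [14] Robinson, G.R., \emph{Bounding the size of permutation groups and complex linear groups of odd order}, Journal of Algebra, 335, (2011), 163--170.

\pt [15] Robinson, G.R., \emph{Bounding the order of complex linear groups and permutation groups with selected composition factors}, arXiv:2303.06011.

\pt [16] Walter, J.H., \emph{The characterization of finite groups with abelian Sylow $2$-subgroups}, Annals of Mathematics, 89, (1969), 405--514.

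\end{document}
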